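# A short variational proof of the eigenvalue count for weak line defects in periodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Hoang, Plum and Wood proved that a weak line defect in a three-dimensional periodic medium creates exactly as many eigenvalues in a spectral gap as there are Bloch waves at the gap edge. They also proved that a defect of any strength creates only finitely many. We derive both results from one algebraic identity, a cutoff, and a Poincaré inequality modulo Bloch waves. The proof uses neither the Birman–Schwinger principle nor analytic perturbation theory, and it needs only one of the two original assumptions on the band functions.

## 1. The theorem

Let $\Omega=(0,1)\times\mathbb R^2$ and $Y=(0,1)^3$. We write points as $(x,y)$ with $y\in\mathbb R^2$. Let $\varepsilon_0\in L^\infty(\mathbb R^3)$ be $\mathbb Z^3$-periodic with a positive lower bound. The defect $\varepsilon_1\in L^\infty(\Omega)$ is nonnegative, vanishes outside $Y$, and is positive on some ball. Put $\varepsilon=\varepsilon_0+\varepsilon_1$.

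Fix the quasimomentum $k_x$ along the defect. Let $\mathcal D$ consist of the functions in $H^2(\Omega)$ whose extension by $u(x+1,y)=e^{ik_x}u(x,y)$ lies in $H^2_{\rm loc}(\mathbb R^3)$. The operators

$$L_0=-\varepsilon_0^{-1}\Delta,\qquad L=-\varepsilon^{-1}\Delta$$

have the common domain $\mathcal D$. They are self-adjoint and nonnegative in the weighted spaces $L^2_{\varepsilon_0}(\Omega)$ and $L^2_\varepsilon(\Omega)$, respectively. In [1] they are called $L_0(k_x)$ and $L(k_x)$.

For $k\in\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, let $L_0^k$ be the operator $-\varepsilon_0^{-1}\Delta$ in $L^2_{\varepsilon_0}(Y)$ with $(k_x,k)$-quasiperiodic boundary conditions. Its eigenvalues are $\lambda_1(k)\le\lambda_2(k)\le\cdots\to\infty$. Its orthonormal eigenfunctions $\psi_s(\cdot,k)$, extended quasiperiodically to $\mathbb R^3$, are the Bloch waves.

Let $0\le\mu_0<\mu_1$ satisfy $(\mu_0,\mu_1)\cap\sigma(L_0)=\emptyset$ and $\mu_1\in\sigma(L_0)$. The semi-infinite gap is covered by taking $\mu_0=0$, since $L$ is nonnegative and has trivial kernel. Define

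$$g=\mu_1-\mu_0,\qquad n=\#\{(s,k):\lambda_s(k)=\mu_1\},\qquad N=\operatorname{rank}\mathbf 1_{(\mu_0,\mu_1)}(L).$$

Quasimomenta are counted in $\mathbb T^2$, so no Bloch wave is counted twice. If $N$ is finite, the spectrum of $L$ in the gap consists of exactly $N$ eigenvalues, counted with multiplicity.

The following hypothesis is Assumption 1 of [1].

**(A)** Whenever $\lambda_s(\kappa)=\mu_1$, there is $\alpha>0$ such that $\lambda_s(k)\ge\mu_1+\alpha|k-\kappa|^2$ for all $k$ near $\kappa$.

**Theorem.**

(a) *If $\mu_0\varepsilon_1<g\varepsilon_0$ almost everywhere, then $N\ge n$.*

(b) *If* (A) *holds, then $n<\infty$, and there is $c>0$, independent of $\varepsilon_1$, such that*

$$N\le n+\big(\|\varepsilon_1\|_\infty/c\big)^{3/2}.$$

*In particular, under* (A), *$N$ is always finite, and $N=n$ when $\|\varepsilon_1\|_\infty$ is sufficiently small.*

The last sentence follows from (a) and (b) because $N$ is an integer. The theorem contains all four theorems of [1], including the main one, Theorem 3.

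## 2. Previous work and what is new

**Previous work.** Brown, Hoang, Plum and Wood [1] proved that $N=n$ for weak defects, assuming (A) and a matching quadratic upper bound on the band functions (their Assumption 2). They follow the eigenvalue curves of a Birman–Schwinger operator across the gap and control its singularity at $\mu_1$ by analytic Riesz projections. For strong defects they prove $N<\infty$ by a separate argument, which constructs a compact limiting operator at $\mu_1$.

Zelenko [8] obtained the analogous exact count, with eigenvalue asymptotics, for periodic Schrödinger operators with simple nondegenerate band edges. He also extracts the singular part of a Birman–Schwinger operator. An exact count for planar TE modes, using Floquet theory in negative Sobolev spaces, is in [2].

For existence alone, Parzygnat, Lee, Avniel and Johnson [5] gave an elementary argument in the Schrödinger case, including multiple band edges. They square the shifted operator and test it on slowly cut-off Bloch waves. Our proof of (a) adapts their idea.

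**What is new.** The main contribution is an equally elementary proof of the upper bound, and hence of the exact count. It has two ingredients.

1. The completed square (2) reduces the problem to the spectral subspace of $L_0$ above the gap. It replaces the Birman–Schwinger operator, its compactness, and the continuity and monotonicity of its eigenvalue curves.
2. The Poincaré inequality (6) is proved by multiplying by a plane wave and using the product rule. It replaces the analysis of the resolvent at the band edge. No regularity of eigenfunctions or eigenprojections in $k$ is needed, so touching bands require no special treatment.

Weak and strong defects are handled by the same estimate. Compared with [1], Assumption 2 is removed, the lower bound does not need (A), and the finiteness statement becomes quantitative.

Related decoupling bounds in gaps are known in Birman–Schwinger form; see Frank and Simon [3, Theorem 1.4], who also credit Pushnitski. Counting weakly coupled eigenvalues at the bottom of the spectrum through Hardy-type inequalities goes back to Birman and was developed by Weidl [7].

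**Facts used without proof.** Besides the spectral theorem, we use two textbook facts, both also used in [1].

*Bloch expansion* ([4], [6, §XIII.16]). The functions $\lambda_s$ are continuous, and $\sigma(L_0)=\bigcup_s\lambda_s(\mathbb T^2)$. Let $dk$ be the normalized measure on $\mathbb T^2$. The transform

$$v_k(x,y)=\sum_{m\in\mathbb Z^2}e^{-ik\cdot m}\,v(x,y+m)$$

is unitary and turns $L_0$ into $\int^\oplus L_0^k\,dk$. For $v\in H^1(\Omega)$, it is a Fourier series with values in $H^1(Y)$, so $v|_Y=\int v_k\,dk$ in $H^1(Y)$.

*Unique continuation* ([6, Appendix to §XIII.13]). If $\psi\in H^2_{\rm loc}(\mathbb R^3)$ satisfies $|\Delta\psi|\le C|\psi|$ and vanishes on a ball, then $\psi=0$.

**Notation.** Let $\mathcal B$ be the linear span of the Bloch waves with $\lambda_s(k)=\mu_1$. Waves with the same $k$ are orthogonal on $Y$. Waves with different $k$ lie in different joint eigenspaces of the two unit translations in $y$. Hence $\dim\mathcal B=n$. For $u\in\mathcal D$, put

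$$h(u)=\langle (L_0-\mu_1)u,u\rangle_{\varepsilon_0}=\int_\Omega\big(|\nabla u|^2-\mu_1\varepsilon_0|u|^2\big).$$

## 3. One identity

Write $T_0=L-\mu_0$ and $T_1=L-\mu_1$, and define

$$Q(u)=\langle T_0u,T_1u\rangle_\varepsilon,\qquad u\in\mathcal D .$$

Let $E=\mathbf 1_{(\mu_0,\mu_1)}(L)$. The polynomial $(\lambda-\mu_0)(\lambda-\mu_1)$ is negative exactly on the gap. By the spectral theorem, $Q$ is negative definite on $\operatorname{Ran}E\subset\mathcal D$ and nonnegative on $\mathcal D\cap\ker E$. This gives the usual counting principle (Glazman's lemma):

- **(G1)** If $Q$ is negative definite on a subspace $F\subset\mathcal D$, then $N\ge\dim F$, because $E$ is injective on $F$.
- **(G2)** If $Q\ge0$ on a subspace of $\mathcal D$ defined by $m$ linear conditions, then $N\le m$, because that subspace meets $\operatorname{Ran}E$ only in $0$.

Integration by parts gives

$$\langle T_ju,u\rangle_\varepsilon=\langle (L_0-\mu_j)u,u\rangle_{\varepsilon_0}-\mu_j\int_Y\varepsilon_1|u|^2,\qquad j=0,1. \tag{1}$$

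Both bounds rest on the following identity, valid for all $v,w\in\mathcal D$:

$$\boxed{\,Q(v+w)=\|T_1v+T_0w\|_\varepsilon^2+g\langle T_1v,v\rangle_\varepsilon-g\langle T_0w,w\rangle_\varepsilon\,} \tag{2}$$

Indeed, $T_0=T_1+g$ gives

$$Q(v)=\|T_1v\|_\varepsilon^2+g\langle T_1v,v\rangle_\varepsilon,\qquad Q(w)=\|T_0w\|_\varepsilon^2-g\langle T_0w,w\rangle_\varepsilon .$$

Since $L$ is symmetric, $\langle T_0v,T_1w\rangle_\varepsilon=\langle T_1v,T_0w\rangle_\varepsilon$. The cross terms in $Q(v+w)$ therefore add up to $2\operatorname{Re}\langle T_1v,T_0w\rangle_\varepsilon$, which proves (2).

## 4. Proof of (a)

Fix a real $\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$. For $0<\delta<1/2$, set

$$\chi(y)=\eta\big(\delta\log(1+|y|^2)\big).$$

Then $\chi=1$ on $Y$, $\chi=0$ for $|y|\ge e^{1/\delta}$, and $|\nabla\chi|+|\Delta\chi|\le C\delta/(1+|y|)$.

Let $0\ne\psi\in\mathcal B$. Since $\psi$ is a finite sum of Bloch waves, its $H^1$ norms on the unit cells are uniformly bounded. Summing over cells gives

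$$\int_\Omega\big(|\nabla\chi|+|\Delta\chi|\big)^2\big(|\psi|^2+|\nabla\psi|^2\big)\le C_\psi\sum_{\substack{m\in\mathbb Z^2\\ |m|\le e^{1/\delta}+2}}\frac{\delta^2}{(1+|m|)^2}=O(\delta). \tag{3}$$

We have $\chi\psi\in\mathcal D$ and $\Delta\psi+\mu_1\varepsilon_0\psi=0$. By the product rule and (3), as $\delta\to0$,

$$-\varepsilon\,T_1(\chi\psi)=\mu_1\varepsilon_1\psi+2\nabla\chi\cdot\nabla\psi+\psi\Delta\chi\ \longrightarrow\ \mu_1\varepsilon_1\psi\quad\text{in }L^2(\Omega).$$

Next, test the equation for $\psi$ against $\chi^2\psi$ and take real parts. The boundary terms at $x=0,1$ cancel by quasiperiodicity, and we obtain

$$h(\chi\psi)=\int_\Omega|\nabla\chi|^2|\psi|^2\longrightarrow0 .$$

Now (1) and (2), with $v=\chi\psi$ and $w=0$, yield

$$\lim_{\delta\to0}Q(\chi\psi)=\int_Y\Big(\frac{\mu_1^2\varepsilon_1^2}{\varepsilon}-g\mu_1\varepsilon_1\Big)|\psi|^2=-\mu_1\int_Y\frac{\varepsilon_1}{\varepsilon}\,(g\varepsilon_0-\mu_0\varepsilon_1)\,|\psi|^2 . \tag{4}$$

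This limit is strictly negative. Indeed, $\varepsilon_1>0$ on a ball, and by unique continuation $\psi$ does not vanish identically there.

Let $F\subset\mathcal B$ be finite-dimensional. By polarization, the matrices of the forms $\psi\mapsto Q(\chi\psi)$ on $F$ converge, and by (4) their limit is negative definite. So these forms are negative definite for small $\delta$. In particular $\dim(\chi F)=\dim F$, and (G1) gives $N\ge\dim F$. Hence $N\ge n$. ∎

## 5. A Poincaré inequality modulo Bloch waves

Assume (A). In this section, constants depend only on $\varepsilon_0$, $k_x$ and the gap.

By continuity, each band lies entirely on one side of the gap. Let $\lambda_*$ be the lowest band function above the gap, and put

$$K=\{k:\lambda_*(k)=\mu_1\},\qquad d(k)=\operatorname{dist}(k,K).$$

The set $K$ is compact, and it is discrete by (A), so it is finite. Each $L_0^\kappa$ has finite-dimensional eigenspaces, so $n<\infty$. The quotient $(\lambda_*-\mu_1)/d^2$ has a positive lower bound near $K$ by (A), and away from $K$ by compactness. Thus, for some $\alpha>0$,

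$$\lambda_s(k)-\mu_1\ge\alpha\,d(k)^2\qquad\text{whenever }\lambda_s(k)\ge\mu_1. \tag{5}$$

Let $P=\mathbf 1_{[\mu_1,\infty)}(L_0)$, and define the seminorm

$$\rho(v)=\min_{\psi\in\mathcal B}\|v-\psi\|_{H^1(Y)} .$$

**Lemma.** *There is $C_0>0$ such that*

$$\rho(v)^2\le C_0\,h(v)\qquad\text{for all }v\in P\mathcal D. \tag{6}$$

*Proof.* Split $v$ into its $L_0$-spectral parts in $I=[\mu_1,\mu_1+1]$ and in $(\mu_1+1,\infty)$. The form $h$ is additive under this splitting and $\rho$ is a seminorm, so we may treat the parts separately. For the second part,

$$\rho(v)^2\le\|v\|_{H^1(\Omega)}^2\le C\langle(L_0+1)v,v\rangle_{\varepsilon_0}\le C(\mu_1+2)\,h(v).$$

For the first part, the Bloch expansion gives

$$v_k=\sum_{s:\,\lambda_s(k)\in I}c_s(k)\,\psi_s(\cdot,k),\qquad h(v)=\int h_k\,dk,\qquad h_k:=\sum_{s:\,\lambda_s(k)\in I}(\lambda_s(k)-\mu_1)|c_s(k)|^2 .$$

Write $\|\cdot\|$ for the norm of $L^2_{\varepsilon_0}(Y)$. Since only eigenvalues in $I$ occur, $\|v_k\|_{H^1(Y)}\le C\|v_k\|$. Using $0\le\lambda_s(k)-\mu_1\le1$ and (5), we get

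$$\|(L_0^k-\mu_1)v_k\|^2\le h_k,\qquad d(k)^2\,\|v_k\|_{H^1(Y)}^2\le C h_k. \tag{7}$$

Now move $v_k$ to the nearest edge quasimomentum. Choose $\xi\in\mathbb R^2$ with $|\xi|=d(k)$ and $\kappa:=k+\xi\in K$, and put $f=e^{i\xi\cdot y}v_k$. Then $f$ lies in the domain of $L_0^\kappa$, and

$$\Delta f=e^{i\xi\cdot y}\big(\Delta v_k+2i\xi\cdot\nabla_yv_k-|\xi|^2v_k\big).$$

Also, $|\xi|\le\sqrt2\,\pi$, and both $e^{i\xi\cdot y}-1$ and its gradient are $O(|\xi|)$ on $Y$. Hence (7) implies

$$\|(L_0^\kappa-\mu_1)f\|^2\le Ch_k,\qquad \|f-v_k\|_{H^1(Y)}^2\le Ch_k. \tag{8}$$

Expand $f=\sum_s a_s\psi_s(\cdot,\kappa)$. The terms with $\lambda_s(\kappa)=\mu_1$ belong to $\mathcal B$, so

$$\rho(f)^2\le C\sum_{s:\,\lambda_s(\kappa)\ne\mu_1}(1+\lambda_s(\kappa))|a_s|^2\le C'\sum_s(\lambda_s(\kappa)-\mu_1)^2|a_s|^2=C'\|(L_0^\kappa-\mu_1)f\|^2 .$$

The middle inequality holds with a single constant because $\lambda_s(\kappa)\to\infty$ and $K$ is finite.

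Together with (8), this gives $\rho(v_k)^2\le Ch_k$. Finally, $v|_Y=\int v_k\,dk$, so

$$\rho(v)^2\le\Big(\int\rho(v_k)\,dk\Big)^2\le C\int h_k\,dk=C\,h(v).\qquad∎$$

## 6. Proof of (b)

For $u\in\mathcal D$, put $v=Pu$ and $w=u-v$. Both lie in $\mathcal D$. The $L_0$-spectral support of $w$ lies in $[0,\mu_0]$, and $\mu_0\varepsilon_1\ge0$. So (1) gives $\langle T_0w,w\rangle_\varepsilon\le0$. Dropping two nonnegative terms in (2), we find

$$Q(u)\ge g\langle T_1v,v\rangle_\varepsilon=g\Big(h(v)-\mu_1\int_Y\varepsilon_1|v|^2\Big). \tag{9}$$

Impose on $u$ the $n$ linear conditions that $v$ be orthogonal to $\mathcal B$ in $H^1(Y)$. Then $\rho(v)=\|v\|_{H^1(Y)}$. Set $c=1/(C_0\mu_1)$ and $t=\|\varepsilon_1\|_\infty/c$. By (6) and (9),

$$Q(u)\ge\frac g{C_0}\Big(\|v\|_{H^1(Y)}^2-t\,\|v\|_{L^2(Y)}^2\Big). \tag{10}$$

If $t\le1$, the right side is nonnegative, and (G2) gives $N\le n$. Together with (a), this already proves the exact count for weak defects.

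For general $t$, use the cosine basis of the cube, that is, the Neumann eigenfunctions $e_j$ with eigenvalues $\pi^2|j|^2$, $j\in\mathbb N_0^3$. Impose the further conditions that $v\perp e_j$ in $L^2(Y)$ whenever $1+\pi^2|j|^2<t$. The right side of (10) is then again nonnegative.

Each such $j$ satisfies $(1+j_i)^2\le1+\pi^2|j|^2<t$ for $i=1,2,3$. So there are at most $t^{3/2}$ further conditions, and (G2) gives $N\le n+t^{3/2}$. ∎

## 7. Two remarks

**Some degenerate edges are allowed.** In (b), hypothesis (A) can be replaced by the weaker condition that $K$ is finite and $\omega=d^2/(\lambda_*-\mu_1)$ is integrable on $\mathbb T^2$. The second bound in (7) then has right side $C\omega(k)h_k$. This gives $\rho(v_k)^2\le C(1+\omega(k))h_k$, and the last line of the proof of the Lemma follows from the Cauchy–Schwarz inequality. For example, the exact count still holds if $\lambda_*(\kappa+\xi)-\mu_1\ge\alpha(\xi_1^2+\xi_2^4)$ near each $\kappa\in K$.

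**Negative defects.** Remark 1 of [1] mentions, without proof, the case $\varepsilon_1\le0$ with $\operatorname{ess\,inf}\varepsilon>0$ and $\varepsilon_1<0$ on a ball. Let $\mu_0>0$ be a band edge. Define $n$, $\mathcal B$ and (A) at $\mu_0$, so that (A) reads $\lambda_s(k)\le\mu_0-\alpha|k-\kappa|^2$. Now $\langle T_1v,v\rangle_\varepsilon\ge0$ for $v=Pu$, and (2) gives

$$Q(u)\ge g\Big(\langle(\mu_0-L_0)w,w\rangle_{\varepsilon_0}-\mu_0\int_Y|\varepsilon_1||w|^2\Big).$$

The proof of the Lemma, with $I=[0,\mu_0]$ and with $\mu_0-\lambda_s$ in place of $\lambda_s-\mu_1$, bounds $\rho(w)^2$ by a multiple of the first term. So (b) follows as in Section 6. In Section 4, use (2) with $v=0$ and $w=\chi\psi$. The limit (4) becomes

$$-\mu_0\int_Y\frac{|\varepsilon_1|}{\varepsilon}\,\big(g\varepsilon_0-\mu_1|\varepsilon_1|\big)|\psi|^2 .$$

Thus (a) holds when $\mu_1|\varepsilon_1|<g\varepsilon_0$ almost everywhere.
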